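\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Small incompressible surfaces and virtual fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maher's theorem on finite manifold covers of a closed hyperbolic $3$--orbifold: if the Heegaard gradient tends to zero and the Scharlemann--Thompson width stays bounded, then all but finitely many of the covers contain an embedded virtual fiber, drawn from a finite list. Bounded width forces an incompressible surface of bounded genus and diameter to pass near every point, and a count of simple closed curves shows that one of these surfaces is a virtual fiber. The proof does not use minimal surfaces, Gabai's theorem on the Thurston norm, or tameness.
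\end{abstract}

\section{Introduction}

The cyclic covers of a surface bundle dual to its fiber have bounded Heegaard genus. Lackenby \cite{lac1} conjectured that, for hyperbolic $3$--manifolds, only virtual fibering can make the Heegaard genus of finite covers grow sublinearly in the degree. He proved this for regular covers whose genus grows slowly enough \cite{lac2}. Maher \cite{maher} then obtained the following theorem, in which the covers may be irregular. Our purpose is to give it a simpler proof.

\begin{theorem}[Maher] \label{main}
Suppose that $M_1, M_2, \ldots$ are finite manifold covers of a closed hyperbolic $3$--orbifold $X$, and that $M_i$ has degree $d_i$ and a Heegaard surface $H_i$. Assume that $\chi(H_i)/d_i \to 0$ and that $\sup_i c_+(H_i) < \infty$. Then for every sufficiently large $i$ there is an embedded virtual fiber $F_i \subset M_i$. Moreover, the $F_i$ can be chosen so that the groups $\pi_1 F_i$ fall into finitely many conjugacy classes in $\pi_1 X$.
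\end{theorem}

The width $c_+$ is recalled in Section \ref{background}. A \emph{virtual fiber} in $M$ is a surface which lifts to a fiber of some finite cover of $M$ that fibers over the circle. The last sentence of the theorem says that, as surfaces immersed in $X$, the $F_i$ represent finitely many homotopy classes. As in \cite{maher}, handlebodies are orientable, and hence so are the $M_i$. The orbifold $X$ need not be.

Theorem \ref{main} is an immediate consequence of the following statement about a single cover, which is what we shall prove.

\begin{theorem} \label{uniform}
Given a closed hyperbolic $3$--orbifold $X$ and a number $w$, there are a constant $K$ and a finite set $\mathcal{G}$ of subgroups of $\pi_1 X$ with the following property. Let $M$ be a manifold cover of $X$ of finite degree $d$, with a Heegaard surface $H$ such that
\[ c_+(H) \leqslant w \quad \text{and} \quad d > K\,|\chi(H)|. \]
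Then $M$ contains an embedded virtual fiber whose fundamental group is conjugate in $\pi_1 X$ to a member of $\mathcal{G}$.
\end{theorem}

One step of the proof is a compactness argument, so $K$ is not explicit. We therefore obtain no explicit rate at which the widths may be allowed to grow. For such refinements see the remark after \cite[Theorem 1.1]{maher}, and Renard \cite{renard}.

\subsection{Acknowledgements}

The plan of the proof is closest to that of Lackenby \cite{lac2}. He obtains an incompressible surface from a cut of small area, spreads it over a regular cover using the deck group, and compares the copies with a thin position. Straightening a sweepout, and exploiting the finiteness of local patterns of fundamental domains, are ideas from Maher's proof; the first goes back to Bachman, Cooper and White \cite{bcw}. Both Lackenby and Maher finish with a version of the gluing in Lemma \ref{fiber}.

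Lemma \ref{straight} combines the idea of a layered triangulation \cite{jr} with the straight chains of Gromov and Thurston \cite[Chapter 6]{thurston}. Lemma \ref{round} is the usual passage from Riemannian to combinatorial isoperimetry, as in Brooks \cite{brooks} and Kanai \cite{kanai}. Lemmas \ref{pin} and \ref{near} adapt the pigeonhole argument of Thurston's covering theorem \cite[Chapter 9]{thurston}. Lemma \ref{near} could also be deduced from the work of Thurston and Bonahon \cite{bonahon} on surface groups, but we prove it directly. Eudave-Mu\~noz and Shor \cite{es} used Theorems \ref{thin} and \ref{essential} to bound the number of disjoint, non-parallel incompressible surfaces of bounded genus, and our final count begins as theirs does. To my knowledge, what is new is Lemma \ref{dense} and its combination with that count.

\subsection{Background} \label{background}

A Heegaard surface $H$ describes a closed $3$--manifold by a handle decomposition in which the $1$--handles precede the $2$--handles. Scharlemann and Thompson \cite{st} rearrange the handles into alternating batches of $1$--handles and $2$--handles. The surfaces between the batches are the \emph{levels} of the arrangement. The \emph{complexity} of a level is the sum of $1-\chi$ over its components other than spheres. The \emph{width} $c_+(H)$ is the minimum, over all rearrangements, of the largest complexity of a level.

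Maher's proof works inside a compression body of large volume lying between two levels. He controls its boundary by the minimal surface theorems of Freedman--Hass--Scott and Pitts--Rubinstein, extends its metric to a complete one, and sweeps it out by simplicial surfaces, whose thin parts are removed by a continuously varying surgery. This yields many nested immersed surfaces of bounded diameter. They are then shown to be homotopic, are replaced by embedded surfaces using Gabai's theorem, and are finally shown to be parallel. Renard \cite{renard} develops this method with explicit constants. Maher also records that Agol announced an independent proof.

A different approach applies when the rank of the fundamental group is bounded. Biringer and Souto \cite{bs1,bs2} find long product regions using carrier graphs, the tameness theorem and Canary's covering theorem; see also Zevenbergen \cite{zev} for arithmetic manifolds. Theorem \ref{main} assumes no bound on rank or genus. Agol's virtual fibering theorem \cite{agol} provides some fibered cover of $X$, but does not address a prescribed sequence of covers.

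Beyond textbook material, we quote three results: the existence of thin position (Theorem \ref{thin}), an isotopy lemma of Schultens (Theorem \ref{essential}), and the existence of a pleated surface through a simple closed curve (Theorem \ref{pleated}). None of them concerns covers or fibrations.

\subsection{Outline of the proof}

The cover $M$ is tiled by $d$ fundamental domains for $X$. In Section \ref{section:sweep} we use the bound on width to pass from the empty set to all of $M$, in bounded steps, through sets of tiles with bounded boundary.

In Section \ref{section:small} we stop this process when it has roughly bisected a given cluster of tiles. Some nearby component of the boundary then fails to bound a small chain, and compressing it gives an incompressible surface of bounded genus and diameter. So $M$ contains a family of such surfaces, far apart from one another, whose size is proportional to $d$.

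In Section \ref{section:fiber} we show that if such a surface is not a virtual fiber, then each of its essential simple closed curves has its geodesic representative nearby. Two distant surfaces of this kind therefore have no such curve in common up to homotopy. On the other hand, every member of the family contains a curve from one fixed pants decomposition of the levels, which has at most $\frac32 w |\chi(H)|$ curves. If no member is a virtual fiber, this bounds $d$ by a multiple of $|\chi(H)|$.

\section{Cellular sweepouts} \label{section:sweep}

The aim of this section is to convert the bound on width into a combinatorial property of the cover. We begin with notation for the rest of the paper.

Write $X = \HH/\Gamma$. Let $P$ be the Dirichlet polyhedron for $\Gamma$ centered at a point $o$ with trivial stabilizer, and let $v$ be its volume. The translates of $P$ give a cell decomposition of $\HH$, whose cells are permuted freely by any torsion-free subgroup of $\Gamma$. So every manifold cover of $X$ is a cell complex. We call its $3$--cells \emph{tiles} and its $2$--cells \emph{faces}.

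Throughout, $M = \HH/\Lambda$ is an oriented manifold cover of $X$ of finite degree $d$, and $H$ is a Heegaard surface for $M$ with $c_+(H) \leqslant w$. A quantity is \emph{bounded} if it has an upper bound depending only on $X$ and $w$. We identify a set $A$ of tiles with the integral $3$--chain which is their sum. Thus $\partial A$ consists of the faces having a tile of $A$ on exactly one side, suitably oriented.

\begin{definition}[Cellular sweepout]
A \emph{cellular sweepout of size $a$} is a sequence $\emptyset = A_0, A_1, \ldots, A_n = M$ of sets of tiles, not necessarily nested, such that each $\partial A_k$ has at most $a$ faces, and $A_k$ differs from $A_{k-1}$ in at most $a$ tiles.
\end{definition}

Recall that a \emph{generalized Heegaard splitting} is a decomposition $M = C_1 \cup \cdots \cup C_{2\ell}$ along disjoint levels $S_j = C_j \cap C_{j+1}$, where each $C_j$ is a disjoint union of compression bodies. For odd $j$ the level is \emph{thick}, and $S_j = \partial_+ C_j = \partial_+ C_{j+1}$. For even $j$ it is \emph{thin}, and $S_j = \partial_- C_j = \partial_- C_{j+1}$. We call a closed orientable embedded surface \emph{incompressible} if each component is $\pi_1$--injective and is not a sphere. The splitting is \emph{strongly irreducible} if the thin levels are incompressible, and no component of a thick level has a pair of disjoint compressing discs, one in each adjacent compression body.

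\begin{theorem}[Scharlemann--Thompson \cite{st}] \label{thin}
The manifold $M$ has a strongly irreducible generalized Heegaard splitting with fewer than $|\chi(H)|$ levels, in which every level $S$ satisfies $|\chi(S)| \leqslant w$ and has all its components of genus at least two.
\end{theorem}

This is also the starting point of \cite{maher}. The splitting is obtained by thinning an arrangement of width $c_+(H)$ as far as possible. Thinning raises neither the largest complexity of a level nor the sum $\sum_{j \text{ odd}} (\chi(\partial_- C_j) - \chi(\partial_+ C_j))$, which is initially $|\chi(H)|$. No spheres or tori remain at the end, as $M$ is hyperbolic. Once redundant parallel levels are discarded, each term of the sum is at least two, which gives the bound on the number of levels; compare \cite[Section 2]{es} and \cite[Corollary 4]{lac2}.

We fix such a splitting, and first use it to sweep out $M$ by sets whose frontiers have bounded area.

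\begin{lemma} \label{straight}
There are open polyhedral subsets $\emptyset = E_0, E_1, \ldots, E_n = M$ of $M$ for which $\area(\partial E_k)$ and $\vol(E_k \mathbin{\triangle} E_{k-1})$ are bounded.
\end{lemma}

\begin{proof}
Each level is homeomorphic to one of finitely many model surfaces, the list depending only on $w$. We include the empty surface in the list. A compression body is determined by the topology of $\partial_+$ and $\partial_-$, so each $C_j$ is homeomorphic to one of finitely many model cobordisms. Identify the two ends of each model cobordism with model surfaces, once and for all. Then $M$ is a stack of model cobordisms, glued by self-homeomorphisms of model surfaces.

The group of isotopy classes of self-homeomorphisms of a closed orientable surface, connected or not, is finitely generated \cite{fm}. For each model surface choose a finite symmetric generating set, and add the mapping cylinders of the generators to the list of model cobordisms. Writing each gluing map as a word in the generators expresses $M$ as a stack of $n$ model cobordisms in which every gluing map is the identity. We need no bound on $n$.

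Now use singular chains with coefficients in $\Z/2$. Fix a fundamental cycle on each model surface. On each model cobordism fix a relative fundamental cycle whose boundary is the sum of the cycles chosen for its two ends. Copying these into the stack gives chains $c_1, \ldots, c_n$ whose sum is a fundamental cycle of $M$. Each $c_k$ has a bounded number of tetrahedra. Each $\partial(c_1 + \cdots + c_k)$ is the cycle chosen for a model surface, and so has a bounded number of triangles.

Straighten these chains: lift each simplex to $\HH$, replace it by the geodesic simplex with the same vertices, and project back to $M$. This operation commutes with $\partial$ and preserves homology classes. A geodesic triangle has area less than $\pi$, and a geodesic tetrahedron has volume less than $2$. So now the support of $c_k$ has bounded volume, and the support $Z_k$ of $\partial(c_1 + \cdots + c_k)$ has bounded area.

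For $x \notin Z_k$, the chain $c_1 + \cdots + c_k$ has a local degree in $H_3(M, M - x; \Z/2) = \Z/2$, which is a locally constant function of $x$. Let $E_k$ be the set where it equals $1$. Then $E_0 = \emptyset$, $E_n = M$ and $\partial E_k \subset Z_k$. Up to measure zero, $E_k \mathbin{\triangle} E_{k-1}$ lies in the support of $c_k$.
\end{proof}

Next we round each $E_k$ to a set of tiles.

\begin{lemma} \label{round}
The manifold $M$ has a cellular sweepout of bounded size.
\end{lemma}

\begin{proof}
Let $A_k$ consist of the tiles which have more than half their volume in $E_k$. Then $A_0 = \emptyset$ and $A_n = M$. All tiles have volume $v$, so by Lemma \ref{straight} it suffices to bound $\vol(A_k \mathbin{\triangle} E_k)$ and the number of faces of $\partial A_k$.

Fix an open ball $B \subset \HH$ containing $P$ and all the translates of $P$ which touch it. Let $E \subset \HH$ be the preimage of $E_k$. As $B$ is bi-Lipschitz to a Euclidean ball, the relative isoperimetric inequality \cite[Section 5.6]{eg} gives a constant $C$, depending only on $B$, such that
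\begin{equation} \label{iso}
\min\{ \vol(\gamma B \cap E),\ \vol(\gamma B - E) \} \leqslant C \area(\gamma B \cap \partial E) \qquad \text{for all } \gamma \in \Gamma.
\end{equation}
For a tile $\tau$ of $M$ with lift $\gamma P$, let $b(\tau)$ denote the right hand side. If no point of $\HH$ lies in $\gamma B$ for more than $\mu$ elements $\gamma$, then $\sum_\tau b(\tau) \leqslant C \mu \area(\partial E_k)$, which is bounded.

The part of $A_k \mathbin{\triangle} E_k$ in $\tau$ is the smaller of $\tau \cap E_k$ and $\tau - E_k$, and has volume at most $b(\tau)$ by \eqref{iso}. So $\vol(A_k \mathbin{\triangle} E_k)$ is bounded. If $\tau \in A_k$ shares a face with a tile outside $A_k$, then both volumes in \eqref{iso} are at least $v/2$, so $b(\tau) \geqslant v/2$. The number of such tiles is therefore bounded, and so is the number of faces of $\partial A_k$.
\end{proof}

\section{Small surfaces} \label{section:small}

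We now use a cellular sweepout to find incompressible surfaces throughout $M$.

\begin{definition}[Small surface]
A surface in a hyperbolic $3$--manifold is \emph{$R$--small} if it is smooth, connected and incompressible, and its genus and intrinsic diameter are both at most $R$. In particular it is closed, orientable and embedded.
\end{definition}

A $2$--cycle either bounds or can be compressed to an incompressible surface. The next lemma says that, in covers of $X$, this alternative holds with uniform constants.

\begin{lemma} \label{local}
For every $a$ there is an integer $R = R(X,a)$ with the following property. Let $N$ be an orientable manifold cover of $X$, and let $z$ be a nonzero integral $2$--cycle in $N$ with connected support, which is a sum of at most $a$ oriented faces. Then either $z$ bounds a cellular $3$--chain supported on at most $R$ tiles, or some $R$--small surface in $N$ comes within distance $R$ of $z$.
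\end{lemma}

\begin{proof}
Otherwise, for each $j$ there is a cycle $z_j$ in a cover $N_j = \HH/\Lambda_j$ which is a counterexample for $R = j$. Use the image of $o$ as a basepoint in each cover. After conjugating $\Lambda_j$ in $\Gamma$, we may assume that $z_j$ meets the image of $P$. The $z_j$ then lie within a fixed distance of the basepoints.

As $\Gamma$ is countable, we may pass to a subsequence along which each element of $\Gamma$ either eventually belongs to $\Lambda_j$ or eventually does not. The elements of the first kind form a torsion-free, orientation-preserving subgroup $\Lambda_\infty$. Let $N_\infty = \HH/\Lambda_\infty$.

The open ball of radius $r$ about the basepoint of $N_j$ is obtained from the ball $B(o,r) \subset \HH$ by making the identifications given by those elements of $\Lambda_j$ which move $o$ less than $2r$. Only finitely many elements of $\Gamma$ move $o$ less than $2r$, so for large $j$ the identifications are the same as for $\Lambda_\infty$. Hence any given ball about the basepoint of $N_\infty$ has an exact copy in $N_j$ for all large $j$, with the same cells and the same Riemannian metric. A based loop in the ball and its copy represent the same element of $\Gamma$, namely the product of the identifications used along the loop. A ball contains finitely many faces, so after passing to a further subsequence all the $z_j$ are copies of one cycle $z$ in $N_\infty$.

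If $z$ is null-homologous in $N_\infty$, it bounds a finite cellular chain. For large $j$ the copy of this chain in $N_j$ has boundary $z_j$ and uses at most $j$ tiles, a contradiction.

If not, represent $[z] \in H_2(N_\infty; \Z)$ by a smooth closed oriented embedded surface, and compress it as far as possible. Spheres are null-homologous, as $\pi_2 N_\infty = 0$, so there remains a component $F$ of positive genus. By the loop theorem, $\pi_1 F \to \Lambda_\infty \subset \Gamma$ is injective. The copy of $F$ in $N_j$ induces the same homomorphism to $\Gamma$, so it too is incompressible. Its genus and diameter, and an upper bound for its distance from $z_j$, are independent of $j$. For large $j$ this is again a contradiction.
\end{proof}

A sweepout cannot cross a large cluster of tiles if all of its nearby boundary components bound small chains. This gives the main step of the proof.

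\begin{lemma} \label{dense}
There are constants $R$, $s$ and $\rho$, depending only on $X$ and $w$, such that if $d \geqslant s$ then every closed ball of radius $\rho$ in $M$ contains an $R$--small surface.
\end{lemma}

\begin{proof}
By Lemma \ref{round} there is a cellular sweepout $A_0, \ldots, A_n$ of size $a$, where the integer $a$ depends only on $X$ and $w$. Take $R$ from Lemma \ref{local}, and set $s = 2aR + a + 1$. Given $p \in M$, choose a set $U$ of exactly $s$ tiles which contains $p$ and is connected through faces.

Let $A$ be the first $A_k$ which contains more than $aR$ tiles of $U$. It contains at most $aR + a$ of them, so it also omits more than $aR$ of them. Split $\partial A$ into cycles according to the components of its support, and let $z_1, \ldots, z_q$ be those which meet $U$. Then $q \leqslant a$.

Suppose that each $z_i$ bounds a chain $b_i$ supported on at most $R$ tiles. The boundary of $A' = A - \sum b_i$ is then disjoint from $U$, so $A'$ has the same coefficient on every tile of $U$. But $A'$ differs from $A$ on at most $aR$ tiles, so the coefficients $0$ and $1$ both still occur in $U$. This is impossible.

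By Lemma \ref{local}, an $R$--small surface therefore comes within distance $R$ of some $z_i$. It lies in the ball about $p$ of radius $\rho = (s + a) \diam P + 2R$.
\end{proof}

\section{Simple closed curves and virtual fibers} \label{section:fiber}

It remains to show that one of these small surfaces is a virtual fiber. We first show that a small surface which is not a virtual fiber lies close to the geodesic representative of each of its essential simple closed curves. We then count curves.

\begin{definition}[Short subgroup]
A subgroup $G$ of $\Gamma$ is \emph{$L$--short at $x \in \HH$} if it is generated by elements which move $x$ a distance at most $L$. We write $\mathcal{G}_L$ for the set of subgroups which are $L$--short at some point of $P$.
\end{definition}

Only finitely many elements of $\Gamma$ move some point of $P$ a distance at most $L$, so $\mathcal{G}_L$ is finite. If $G$ is $L$--short at a point of $\gamma P$, then $\gamma^{-1} G \gamma \in \mathcal{G}_L$.

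Short subgroups arise as follows. Let $\Sigma$ be a closed connected Riemannian surface of diameter at most $\delta$. At any basepoint, $\pi_1 \Sigma$ is generated by loops of length at most $3\delta$. Suppose that $f \colon \Sigma \to M$ is $1$--Lipschitz, with a lift $\widetilde f \colon \widetilde\Sigma \to \HH$. Then the corresponding subgroup $f_* \pi_1 \Sigma$ of $\Lambda$ is $3\delta$--short at every point in the image of $\widetilde f$.

We write $N(G)$ for the normalizer of $G$ in $\Gamma$. The next two lemmas treat the cases in which $[N(G):G]$ is finite and infinite.

\begin{lemma} \label{pin}
For every $L$ there is a constant $D = D(X,L)$ such that if $G$ is $L$--short at both $x$ and $y$, and $[N(G):G]$ is finite, then $\dist(x, Gy) \leqslant D$.
\end{lemma}

\begin{proof}
After translating $x$ and $y$ and conjugating $G$, we may assume that $x \in P$, so that $G \in \mathcal{G}_L$. If $y \in \gamma P$, then $\gamma^{-1} G \gamma \in \mathcal{G}_L$. The elements $\gamma$ with this last property lie in at most $|\mathcal{G}_L|$ right cosets of $N(G)$, and hence in finitely many right cosets $G\gamma_1, \ldots, G\gamma_k$ of $G$. So the orbit $Gy$ meets the compact set $P \cup \gamma_1 P \cup \cdots \cup \gamma_k P$, which contains $x$ and depends only on $G$ and $L$. Let $D$ be the largest diameter of these sets, over the finitely many possible $G$.
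\end{proof}

\begin{lemma} \label{fiber}
Let $F \subset M$ be a connected incompressible surface, with fundamental group $G \subset \Lambda$. If $[N(G):G]$ is infinite, then $F$ is a virtual fiber.
\end{lemma}

\begin{proof}
The surface $F$ lifts to a surface $\widehat F$ in $\widehat M = \HH/G$, whose inclusion is a homotopy equivalence. So $\widehat F$ separates $\widehat M$, and once oriented it generates $H_2(\widehat M; \Z) = \Z$. The deck group $(N(G) \cap \Lambda)/G$ of $\widehat M \to M$ is infinite, because $\Lambda$ has finite index in $\Gamma$. It acts properly discontinuously, and a subgroup of index at most two fixes $[\widehat F]$. So some deck transformation $t$ fixes $[\widehat F]$ and moves $\widehat F$ off itself.

The surfaces $\widehat F$ and $t\widehat F$ are disjoint and represent the same nonzero class. They therefore cobound a compact connected submanifold $Y$, with $\partial Y = \pm(t\widehat F - \widehat F)$. As $\partial Y$ is incompressible in $\widehat M$, the manifold $Y$ is irreducible and $\pi_1$--injective in $\widehat M$. Hence $\pi_1 \widehat F \to \pi_1 Y$ is an isomorphism. A compact irreducible $3$--manifold with such a boundary component is a product \cite[Theorem 10.2]{hempel}, so $Y \cong \widehat F \times I$.

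Gluing the two ends of $Y$ by $t$ gives a closed surface bundle $M'$ with fiber $\widehat F$, and the projection $Y \to M$ descends to $M'$. Since $t$ preserves the orientation of $\widehat M$, the formula for $\partial Y$ shows that collars of the two ends of $Y$ project to opposite sides of $F$. So $M' \to M$ is a local homeomorphism, and hence a finite cover.
\end{proof}

For an essential closed curve $\alpha$ in $M$, let $\alpha^*$ be the closed geodesic freely homotopic to it. To apply Lemma \ref{pin} at a point of $\alpha^*$, we use the pleated surface obtained by spinning a triangulation about $\alpha$.

\begin{theorem}[Thurston {\cite[Chapter 8]{thurston}}; see {\cite[Section 5.3]{ceg}}] \label{pleated}
Let $F$ be a connected incompressible surface in a closed hyperbolic $3$--manifold $M$, and let $\alpha$ be an essential simple closed curve on $F$. Then there are a hyperbolic metric on $F$ and a $1$--Lipschitz map $f \colon F \to M$, homotopic to the inclusion, whose image contains $\alpha^*$.
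\end{theorem}

\begin{lemma} \label{near}
For every $R$ there is a constant $D = D(X,R)$ with the following property. If $F \subset M$ is $R$--small and is not a virtual fiber, and $\alpha$ is an essential simple closed curve on $F$, then every point of $\alpha^*$ is within distance $D$ of $F$.
\end{lemma}

\begin{proof}
As $\Gamma$ is discrete and cocompact, the translation lengths of its elements of infinite order have a lower bound $\epsilon > 0$. Take the hyperbolic metric and the map $f$ from Theorem \ref{pleated}. Since $f$ is $\pi_1$--injective and $1$--Lipschitz, every essential loop has length at least $\epsilon$ in this metric. So open discs of radius $\epsilon/2$ are embedded, and have area at least $\pi\epsilon^2/4$. A minimizing geodesic of length $\delta$ passes through the centers of at least $\delta/\epsilon$ disjoint such discs, and the total area is less than $4\pi R$. The diameter of this metric is therefore at most $16R/\epsilon$.

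Let $L = 3\max\{R, 16R/\epsilon\}$. Lifting the homotopy from the inclusion to $f$ gives lifts of both maps which are equivariant under the same subgroup $G = \pi_1 F$ of $\Lambda$. So $G$ is $L$--short at a point $x$ lying over $F$, and at a point $y$ lying over any prescribed point of $\alpha^*$. By Lemma \ref{fiber} the index $[N(G):G]$ is finite. By Lemma \ref{pin}, the images of $x$ and $y$ in $M$ are at most $D(X,L)$ apart.
\end{proof}

The curves to which we apply Lemma \ref{near} come from the levels of the splitting, by way of the following standard isotopy lemma.

\begin{theorem}[Schultens \cite{schultens}; see {\cite[Theorem B]{es}}] \label{essential}
Let $F$ be an incompressible surface, possibly disconnected, in a closed orientable irreducible $3$--manifold with a strongly irreducible generalized Heegaard splitting. Then the union of the levels can be isotoped so that it meets $F$ only in curves which are essential in both surfaces.
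\end{theorem}

\begin{lemma} \label{curves}
Let $F_1, \ldots, F_m$ be disjoint connected incompressible surfaces in $M$. If $m > \frac32 w |\chi(H)|$, then two of them contain essential simple closed curves which are freely homotopic in $M$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{essential} to $F = \bigcup F_j$ and the splitting of Theorem \ref{thin}. On each level $S$ the curves of $S \cap F$ are disjoint and essential, so $S$ has a pants decomposition which contains each of them up to isotopy. This decomposition has $\frac32 |\chi(S)| \leqslant \frac32 w$ curves. Altogether the levels carry at most $\frac32 w |\chi(H)|$ pants curves.

It suffices to show that each $F_j$ contains an essential simple closed curve which is homotopic in $M$ to a pants curve. If $F_j$ meets a level, any curve of intersection will do. Otherwise $F_j$ is a closed incompressible surface in a compression body, and so is parallel to a component of a thin level. It then contains a parallel copy of each pants curve on that component.
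\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{uniform}]
Take $R$, $s$ and $\rho$ from Lemma \ref{dense}, and $D = D(X,R)$ from Lemma \ref{near}. Let $V$ be the volume of a ball of radius $r = 2\rho + 2D$ in $\HH$, and set
\[ K = \max\Bigl\{ s, \frac{3wV}{2v} \Bigr\}, \qquad \mathcal{G} = \mathcal{G}_{3R}. \]
These depend only on $X$ and $w$. Suppose that $d > K|\chi(H)|$. As $M$ is hyperbolic, $|\chi(H)| \geqslant 2$, so $d \geqslant s$.

Choose a maximal set of points $p_1, \ldots, p_m$ in $M$ at pairwise distances greater than $r$. The closed balls of radius $r$ about them cover $M$, which has volume $dv$, so
\[ m \geqslant dv/V > \tfrac32 w |\chi(H)|. \]
By Lemma \ref{dense} there is an $R$--small surface $F_j$ in the ball of radius $\rho$ about $p_j$. Any two of these surfaces are more than $2D$ apart.

By Lemma \ref{curves}, two of the surfaces contain essential simple closed curves with the same geodesic representative. A point of this geodesic cannot be within distance $D$ of both surfaces, so by Lemma \ref{near} one of them is a virtual fiber. It is embedded and has intrinsic diameter at most $R$. Its fundamental group is therefore $3R$--short at some point, and so is conjugate in $\Gamma$ to a member of the finite set $\mathcal{G}$.
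\end{proof}

Theorem \ref{main} follows on taking $w = \sup_i c_+(H_i)$, since $d_i > K|\chi(H_i)|$ for all large $i$.

\end{document}
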